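\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\rank}{rank}

\title[Linear syzygies, degree and number of quadrics]{Linear syzygies of projective varieties with a given degree and number of quadrics}
\author{Claude}
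\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han, Kwak and Park bounded the quadratic strand of a projective variety that is neither of minimal degree nor del Pezzo. Han, Kwak and Lee then gave a bound in terms of the degree. We prove a bound in terms of the codimension, the degree and the number of quadrics that contains both results, we characterize its extremal cases, and we construct varieties attaining it in a wide range. For schemes containing a nondegenerate variety we find the exact maximum for all values of the parameters.

In particular, we obtain the sharp bound for varieties of codimension $e$ and degree at most $2e$ that are not arithmetically Cohen--Macaulay. We also show that the inequality of Han, Kwak and Park extends unchanged from two to $m$ missing quadrics if and only if $m\le 4$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

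\section{Introduction}

We work over an algebraically closed field $k$ of characteristic zero. Throughout, $X^n\subseteq\p^{n+e}$ is a nondegenerate integral variety of dimension $n\ge1$, codimension $e\ge 1$ and degree $d$, with ideal $I_X\subseteq S$ and coordinate ring $S_X$. Its graded Betti numbers are $\beta_{p,q}(X)=\dim\tor_p(S_X,k)_{p+q}$, and those with $q=1$ form the \emph{quadratic strand}. We write ACM for arithmetically Cohen--Macaulay. A \emph{del Pezzo variety} is an ACM variety with $d=e+2$.

By results of Castelnuovo and Fano, the number $\beta_{1,1}(X)$ of quadrics containing $X$ is at most $\binom{e+1}{2}$, and for $e\ge2$ its two largest values characterize varieties of minimal degree and del Pezzo varieties. K.~Han and Kwak \cite{HK} extended this to the whole quadratic strand. The next two steps are due to J.~I.~Han, Kwak and E.~Park, and to J.~I.~Han, Kwak and W.~Lee.

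\medskip\noindent
\textbf{(a)} (\cite[Theorems A and B]{HKP})
\textit{If $X$ is neither of minimal degree nor del Pezzo, then
\[
\beta_{p,1}(X)\le p\binom{e+1}{p+1}-2\binom{e}{p-1}\qquad(1\le p\le e-1).
\]
For $e\ge4$, equality for one $p$ with $2\le p\le e-2$ implies equality for all $p\le e-1$. The extremal varieties are the ACM varieties of degree $e+3$, and the varieties of degree $e+2$ and depth $n$ whose ideal is not generated by quadrics.}

\medskip\noindent
\textbf{(b)} (\cite[Theorem A]{HKL})
\textit{If $d\ge e+1+m$ with $0\le m\le e$, then}
\[
\beta_{p,1}(X)\le\max\left\{p\binom{e}{p+1},\ p\binom{e+1}{p+1}-m\binom{e}{p-1}\right\}\qquad(p\ge1).
\]

\medskip
The paper \cite{HKL} also gives further bounds when $d>2^e$. Bounds that depend on the codimension alone have been extended to wider classes of ideals in \cite{CDS,HKLP}.

Statement \textbf{(b)} does not contain \textbf{(a)}. The hypothesis of \textbf{(a)} says that $\beta_{1,1}(X)\le\binom{e+1}{2}-2$, and quadrics can be missing for reasons other than the degree. So we ask how many linear syzygies each missing quadric costs. To separate the two reasons, put
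\[
\delta=\min\{d-e-1,\,e\},\qquad \eta=\binom{e+1}{2}-\delta-\beta_{1,1}(X).
\]
Then $\eta\ge0$, and for $d\le 2e$ we have $\eta=0$ exactly when $X$ is ACM.

The answer is expressed by a partition of $\eta$ into distinct parts. For $\eta\ge1$ and $1\le t\le\infty$, let $s$ be the largest integer with $s\le t$ and $\binom{s+1}{2}\le\eta$, and write
\begin{equation}\label{eq:lambda}
\eta=\binom{s+1}{2}+bs+j,\qquad 0\le j<s.
\end{equation}
Let $\lambda(\eta,t)$ be obtained from $(b+s,\dots,b+2,b+1)$ by adding $1$ to each of the first $j$ parts. For $\eta\le0$ let $\lambda(\eta,t)$ be empty. We abbreviate $\lambda(\eta,\infty)$ to $\lambda(\eta)$, so that $\lambda(1),\lambda(2),\dots$ are $(1)$, $(2)$, $(2,1)$, $(3,1)$, $(3,2)$, $(3,2,1),\dots$. For a partition $\lambda$, with $\lambda_a=0$ beyond its last part, set
\[
B_p(e,\delta,\lambda)=p\binom{e+1}{p+1}-\delta\binom{e}{p-1}-\sum_{a\ge1}\lambda_a\binom{e+1-a}{p-1}.
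\]

\begin{mainthm}\label{A}
Every nondegenerate variety $X^n\subseteq\p^{n+e}$ satisfies
\[
\beta_{p,1}(X)\le\max\left\{p\binom{e}{p+1},\ B_p\bigl(e,\delta,\lambda(\eta,\delta)\bigr)\right\}\qquad(p\ge1).
\]
Conversely, let $\delta\ge1$, $\eta\ge0$ and $e\ge\delta+\eta$, and assume that
\begin{equation}\label{eq:range}
\eta\le\binom{\delta+1}{2}\qquad\text{or}\qquad\eta\equiv\binom{\delta+1}{2}\pmod{\delta}.
\end{equation}
Then for every $p$ the bound is attained by a variety with invariants $(e,\delta,\eta)$.
\end{mainthm}

Discarding the partition gives \textbf{(b)}, and the case $\delta+\eta\ge2$ gives the inequality in \textbf{(a)}. The first term of the maximum is the quadratic strand of an $(n+1)$-fold of minimal degree. Equality with the second term is rigid.

\begin{mainthm}\label{B}
Assume that $\delta\ge1$ and $\delta+\eta\le e-2$. Put $\lambda=\lambda(\eta,\delta)$, and let $J\subseteq S$ be the ideal generated by the quadrics containing $X$. The following are equivalent:
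\begin{enumerate}
\item[$(i)$] $\beta_{p,1}(X)=B_p(e,\delta,\lambda)>p\binom{e}{p+1}$ for some $p\ge2$.
\item[$(ii)$] $\beta_{p,1}(X)=B_p(e,\delta,\lambda)$ for all $1\le p\le e+1-\delta-\lambda_1$.
\item[$(iii)$] $S/J$ has depth at least $n+1$ and Hilbert series
\[
\frac{1+ez+\delta z^2}{(1-z)^{n+1}}+\sum_{a\ge1}\frac{\lambda_az^2}{(1-z)^{n+a}}.
\]
\end{enumerate}
\end{mainthm}

Thus, once $\lambda$ has two parts, the quadrics of an extremal variety cut out a scheme of dimension larger than $n$.

We do not determine the exact maximum over integral varieties when \eqref{eq:range} fails or when $\delta+\eta>e$ (see Remark~\ref{rem:range}). If additional components are allowed, the answer is complete.

\begin{mainthm}\label{C}
Fix $e,p\ge1$, $0\le\delta\le e$ and $N\ge0$. Consider all projective schemes $Z$ with $\beta_{1,1}(Z)\le N$ that contain a nondegenerate variety of codimension $e$ and degree at least $e+1+\delta$. The maximum of $\beta_{p,1}(Z)$ is
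\[
\max_{0\le c\le e}\ B_p\left(c,\ \delta_c,\ \lambda\left(\tbinom{c+1}{2}-\delta_c-N\right)\right),
\]
where $\delta_e=\delta$ and $\delta_c=0$ for $c<e$. It is attained by a reduced scheme.
\end{mainthm}

Here are three consequences in the form of \textbf{(a)}.

\begin{maincor}\label{D}
For an integer $m\ge 0$, consider the inequalities
\begin{equation}\label{eq:naive}
\beta_{p,1}(X)\le p\binom{e+1}{p+1}-m\binom{e}{p-1}\qquad(1\le p\le e+1-m).
\end{equation}
\begin{enumerate}
\item If $X$ is not ACM and $d=e+m\le 2e$, then \eqref{eq:naive} holds and is sharp. When $m\le e-2$, the following are equivalent: equality for one $p$ with $2\le p\le e-m$; equality for all $p\le e+1-m$; the existence of an $n$-plane $\Lambda$ such that $X\cup\Lambda$ is ACM.
\item If $\beta_{1,1}(X)\le\binom{e+1}{2}-m$ and $m\le4$, then \eqref{eq:naive} holds. This implication fails at $p=2$ for every $m\ge5$ and every $e>m$.
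\item Let $e\ge3$, $m\in\{1,2\}$ and $d\ge2e+2m+1$. Suppose that $X$ lies on no $(n+1)$-fold of minimal degree and, if $m=2$, on no del Pezzo $(n+1)$-fold. Then
\[
\beta_{p,1}(X)\le p\binom{e}{p+1}-m\binom{e-1}{p-1}\qquad(1\le p\le e-m).
\]
\end{enumerate}
\end{maincor}

For $m=2$, the union in (1) is the reducible divisor found in \cite[Section 4]{HKP}. The bounds in (3) appear in \cite{HKL} under the assumption $d>2^e$.

\medskip
Our method is to restrict the quadrics of $X$ to the spans of general points of $X$. This produces a partition into distinct parts which bounds the whole quadratic strand (Theorem~\ref{key}). It resembles the gap vector of \cite{BIJV}, which is computed from projections rather than restrictions.

Section 2 collects known facts. Section 3 proves the upper bounds and Theorem~\ref{B}. Section 4 constructs the extremal examples and proves Corollary~\ref{D}.

\section{Preliminaries}

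\subsection{Linear syzygies of a space of quadrics}
Write $S=\sym V$. For a subspace $W\subseteq\sym^2V$ put
\[
K_p(W)=\ker\bigl(\partial\colon\wedge^{p-1}V\otimes W\to\wedge^{p-2}V\otimes\sym^3V\bigr),
\]
where $\partial$ is the Koszul differential. If an ideal $I$ contains no linear form and $I_2=W$, then $K_p(W)=\tor_p(S/I,k)_{p+1}$. Contraction with an element of $V^\vee$ maps $K_p(W)$ to $K_{p-1}(W)$, and these maps give the differentials in the linear strand of the resolution of $I$ (\cite[Chapter 7]{Eis}). We use the convention that $\binom{a}{b}=0$ unless $0\le b\le a$.

\subsection{General linear sections}
Let $\Pi$ be a general $e$-plane and $\Gamma=X\cap\Pi$. A bar denotes restriction to $\Pi$, and we regard points of $\Pi$ as vectors in $\bar V^\vee$. The set $\Gamma$ consists of $d$ points in linearly general position. By the uniform position principle, the pairs consisting of $\Pi$ and an ordering of $\Gamma$ form an irreducible variety (\cite[III.1]{ACGH}). So a constructible condition that holds for one ordering of a general $\Gamma$ holds for every ordering. We call this fact \emph{symmetry}.

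\begin{thm}[{Lefschetz theorem, \cite[Lemma 2.19 and Theorem 2.20]{AN}}]\label{lef}
For every $W\subseteq(I_X)_2$ and $p\ge1$, the restriction $K_p(W)\to K_p(\bar W)$ is injective.
\end{thm}

The usual statement is the case $W=(I_X)_2$, and injectivity passes to subspaces. The next lemma is also classical.

\begin{lem}\label{acm}
Let $d\le 2e$. Then $X$ is ACM if and only if $\eta=0$. If $\eta>0$, a general curve section of $X$ has arithmetic genus at most $\delta-1$.
\end{lem}

\begin{proof}
The set $\Gamma$ imposes independent conditions on quadrics, and $I_\Gamma$ is generated by quadrics (\cite[Theorem 1]{GL}). Hence $\eta$ is the codimension of the image of $(I_X)_2$ in $(I_\Gamma)_2$. It vanishes exactly when $I_X\to I_\Gamma$ is onto, that is, when $X$ is ACM. Castelnuovo's genus bound for the curve section is $\delta$. If it is attained, then the curve is ACM, and so is $X$.
\end{proof}

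\subsection{Strict partitions}
A sequence $\mu=(\mu_1,\mu_2,\dots)$ of nonnegative integers is a \emph{strict partition} of $|\mu|=\sum\mu_a$ if $\mu_a>\mu_{a+1}$ whenever $\mu_{a+1}>0$. Since $p\binom ep=(e+1-p)\binom e{p-1}$, we have
\begin{equation}\label{eq:rec}
B_p(e,\delta,\mu)=(e+1-p-\delta-\mu_1)\binom{e}{p-1}+B_p\bigl(e-1,0,(\mu_2,\mu_3,\dots)\bigr).
\end{equation}

\begin{lem}\label{dom}
Let $\mu$ be a strict partition with at most $t$ parts and $|\mu|\ge\eta$, and let $\lambda=\lambda(\eta,t)$. Then $B_p(e,\delta,\mu)\le B_p(e,\delta,\lambda)$. If $|\mu|=\eta$ and $2\le p\le e-\lambda_1$, equality holds only for $\mu=\lambda$.
\end{lem}

\begin{proof}
Each part of $\lambda(\eta,t)$ is nondecreasing in $\eta$, so we may assume $|\mu|=\eta\ge1$. With $s$ as in \eqref{eq:lambda}, $\mu$ has at most $s$ parts. We claim that $\mu_1+\dots+\mu_a\ge\lambda_1+\dots+\lambda_a$ for all $a$. Otherwise there are $i\le a<i'\le s$ with $\mu_i<\lambda_i$ and $\mu_{i'}>\lambda_{i'}$. Then $\lambda_i-\lambda_{i'}\ge\mu_i-\mu_{i'}+2\ge i'-i+2$, contrary to the definition of $\lambda$.

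Both assertions now follow by summation by parts. Indeed, $\binom{e+1-a}{p-1}-\binom{e-a}{p-1}$ is nonnegative, and it is positive for $a\le s$ when $2\le p\le e-s$.
\end{proof}

\subsection{Ruled surfaces and bundles on the line}

\begin{thm}[{\cite[Theorem 4.1]{Har}, see also \cite[Section 2]{CD}}]\label{hart}
Let $C$ be a smooth curve of genus $g$ on a smooth projective surface, with $C^2>4g+5$. Then there is a birational map to a ruled surface that is an isomorphism near $C$ and takes $C$ to a section.
\end{thm}

Applying this to a desingularization, we see that a surface of degree greater than $4g+5$ whose general hyperplane section has geometric genus $g$ is covered by lines.

\begin{thm}[{\cite[Theorem 5.1.2]{Wey}}]\label{wey}
Let $0\to\cM\to V\otimes\cO\to E\to0$ be an exact sequence of vector bundles on $\p^1$, and let $\cL$ be a line bundle of nonnegative degree. Let $\cJ$ be the graded $S$-module with $\cJ_m=H^0(\cL\otimes\sym^{m-1}E)$ for $m\ge1$. Then
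$\tor_i(\cJ,k)_{p+1}=H^{p-i}(\wedge^p\cM\otimes\cL)$.
\end{thm}

\section{Proofs of the main theorems}

\subsection{The partition of a space of quadrics}
Fix a subspace $W\subseteq(I_X)_2$. Choose $q_1,\dots,q_{e+1}\in\Gamma$, let $x_1,\dots,x_{e+1}$ be the dual basis of $\bar V$, and put $\Delta=\{q_1,\dots,q_{e+1}\}$. The ideal $I_\Delta$ is generated by $Q=\langle x_ix_j:i<j\rangle$. It has a linear resolution, with $\dim K_p(Q)=p\binom{e+1}{p+1}$.

Let $T=Q/\bar W$. Let $T_a\subseteq T$ be spanned by the classes of the $x_ix_j$ with $i\le a$ and $j\ne i$, and define
\[
\rho_a=\dim T_a/T_{a-1}.
\]
By Theorem~\ref{lef} for $p=1$, we have $|\rho|=\binom{e+1}{2}-\dim W$.

\begin{lem}\label{strict}
Any $\rho_a$ of the $e+1-a$ monomials $x_ax_j$ with $j>a$ form a basis of $T_a/T_{a-1}$. The sequence $\rho$ is a strict partition.
\end{lem}

\begin{proof}
These monomials span $T_a/T_{a-1}$. So some $\rho_a$ of them form a basis, and by symmetry any $\rho_a$ of them do.

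Suppose $\rho_{a+1}>0$. Exchanging $q_a$ and $q_{a+1}$ shows that the $x_{a+1}x_j$ with $j\ge a$ and $j\neq a+1$ span a subspace of $T/T_{a-1}$ of dimension $\rho_a$. This subspace maps onto $T_{a+1}/T_a$, so $\rho_a>0$. The kernel contains $x_ax_{a+1}$, which is nonzero by the first assertion. Hence $\rho_a>\rho_{a+1}$.
\end{proof}

\begin{thm}\label{key}
For every $W\subseteq(I_X)_2$ and $p\ge1$,
\[
\dim K_p(W)\le\dim K_p(\bar W)\le\sum_{a\ge1}\max\{0,\,e+2-p-a-\rho_a\}\binom{e+1-a}{p-1}.
\]
If $p\le e+1-\rho_1$, the right-hand side equals $B_p(e,0,\rho)$.
\end{thm}

The proof uses the syzygies of the union of a hyperplane and a linear space, which are familiar from the work of Green and Lazarsfeld \cite{GL}. We first set up notation that is needed again in Section~\ref{sec:rigid}.

The space $K_p(\bar W)$ is the kernel of the natural map
\[
\phi_p\colon K_p(Q)\to\wedge^{p-1}\bar V\otimes T.
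\]
Contraction makes $\bigoplus_{i\ge0}K_{i+1}(Q)^\vee$ a graded module over $\wedge\bar V^\vee$. Let $R$ be the submodule generated by $T^\vee\subseteq Q^\vee$, so that $\dim R_{p-1}=\rank\phi_p$. For a set $\gamma$ of indices, write $x_\gamma$ and $q_\gamma$ for the corresponding wedge products. For $\theta\in T^\vee$, the functional $q_\gamma\theta$ applies $\pm\theta$ to the coefficient of $x_\gamma$.

Choose subspaces $\Theta_a\subseteq T^\vee$ that vanish on $T_{a-1}$ and map isomorphically to $(T_a/T_{a-1})^\vee$. Multiplication gives a graded map
\[
\pi\colon F=\bigoplus_{a\ge1}\wedge\langle q_{a+1},\dots,q_{e+1}\rangle\otimes\Theta_a\longrightarrow R.
\]
Put $r_p=\dim F_{p-1}=\sum_a\rho_a\binom{e+1-a}{p-1}$.

\begin{proof}[Proof of Theorem~\ref{key}]
Consider the pairs $(a,\alpha)$ with $\alpha\subseteq\{a+1,\dots,e+1\}$ and $|\alpha|=p-1$. For each of the $e+2-p-a$ indices $j>a$ outside $\alpha$, put
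\[
\sigma(a,\alpha,j)=x_j\,\partial(x_a\wedge x_\alpha)
=x_\alpha\otimes x_ax_j+\sum_{i\in\alpha}\pm\,x_a\wedge x_{\alpha\setminus i}\otimes x_ix_j\ \in K_p(Q).
\]
Pair these syzygies with the spaces $q_\gamma\Theta_{a'}$, where $(a',\gamma)$ runs over the same set of pairs. The block indexed by $(a',\gamma)$ and $(a,\alpha)$ vanishes unless $\min\gamma<\min\alpha$, or $\gamma=\alpha$ and $a'\le a$. So the matrix is block triangular when the pairs are ordered first by $\min\alpha$ and then by $a$.

The diagonal block of $(a,\alpha)$ pairs $\Theta_a$ with $e+2-p-a$ of the monomials $x_ax_j$. By Lemma~\ref{strict} it has rank $\min\{\rho_a,e+2-p-a\}$. Therefore
\[
\rank\phi_p\ge\dim\pi(F_{p-1})\ge\sum_a\min\{\rho_a,e+2-p-a\}\binom{e+1-a}{p-1}.
\]
Subtract this from $\dim K_p(Q)=\sum_a(e+2-p-a)\binom{e+1-a}{p-1}$ and apply Theorem~\ref{lef}. Finally, if $p\le e+1-\rho_1$, then strictness gives $\rho_a\le e+2-p-a$ for every nonzero part. This proves the last assertion.
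\end{proof}

The proof also shows that
\begin{equation}\label{eq:inj}
\pi\text{ is injective on }F_{p-1}\text{ and }\rank\phi_p\ge r_p\qquad\text{for }p\le e+1-\rho_1.
\end{equation}
Applied to $W=0$, it shows that the $\sigma(a,\alpha,j)$ form a basis of $K_p(Q)$.

\subsection{Upper bounds in the quadratic strand}
The degree of $X$ constrains $\rho$ in two ways. The first holds for every subspace $W$.

\begin{prop}\label{degree}
We have $\rho_1\ge\delta$. If $\rho_1\le e-2$, then $(\rho_1-\delta,\rho_2,\rho_3,\dots)$ is a strict partition.
\end{prop}

\begin{proof}
For $D\subseteq\Gamma$ with $|D|=d-e$, let $f_D\in\bar V$ be the equation of the hyperplane spanned by $\Gamma\setminus D$, and put
\[
U_D=\{l\in\bar V:f_Dl\in\bar W\},\qquad P_D=U_D^\perp\subseteq\bar V^\vee.
\]
The form $f_D$ vanishes at no point of $D$, so $D\subseteq P_D$. When $f_D=x_1$, the space $U_D$ is the kernel of the surjection $x_1\colon\langle x_2,\dots,x_{e+1}\rangle\to T_1$. By symmetry, $\dim U_D=e-\rho_1$ and $\dim P_D=\rho_1+1$ for all $D$. As $D$ spans a space of dimension $\delta+1$, we get $\rho_1\ge\delta$.

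Now let $\rho_1\le e-2$, so that $|D|=\delta+1$. By Lemma~\ref{strict} we may assume $\delta\ge1$ and $\rho_2>0$, and we must exclude $\rho_2\ge\rho_1-\delta$. Suppose that this inequality holds. The set $\Gamma\setminus D$ spans $\bar V^\vee/P_D$, which has dimension at least $2$. By symmetry,
\begin{equation}\label{eq:two}
\text{any two points of $\Gamma\setminus D$ are linearly independent modulo $P_D$.}
\end{equation}

Let $Y=\Gamma\setminus\{q_3,\dots,q_{e+1}\}$, a set of $\delta+2$ points, and let
\[
\Sigma=\sum_{y\in Y\setminus q_2}U_{Y\setminus y}.
\]
The space $U_{Y\setminus y}$ vanishes on $Y\setminus y$ but not at $y$. So evaluation on $Y\setminus q_2$ maps $\Sigma$ onto $k^{\delta+1}$. For each $y\ne q_2$, the kernel contains $(P_{Y\setminus y}+\langle y\rangle)^\perp$, which has dimension $e-\rho_1-1$. Hence
\[
\dim\Sigma\ge e-\rho_1+\delta.
\]
On the other hand, $\Sigma$ vanishes at $q_2$, and for $y\ne q_2$ the form $f_{Y\setminus y}$ is a nonzero multiple of $x_2$ modulo $x_1$. Setting $x_1=0$ therefore maps $\Sigma$ into the kernel of $x_2\colon\langle x_3,\dots,x_{e+1}\rangle\to T_2/T_1$. This kernel has dimension
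\[
e-1-\rho_2\le e-1-\rho_1+\delta.
\]
Comparing the two estimates, we find that $x_1\in\Sigma$, that $\rho_2=\rho_1-\delta$, and that the spaces $P_{Y\setminus y}+\langle y\rangle$ with $y\neq q_2$ coincide.

There are at least two such points $y$. By symmetry, for \emph{every} set $Y\subseteq\Gamma$ of $\delta+2$ points, the space $P_Y:=P_{Y\setminus y}+\langle y\rangle$ does not depend on $y\in Y$. Put
\[
L_Y=\bigcap_{y\in Y}P_{Y\setminus y}.
\]
This is an intersection of $\delta+2$ hyperplanes of $P_Y$, so $\dim L_Y\ge\rho_1-\delta=\rho_2>0$.

We claim that $L_Y$ does not depend on $Y$. Let $Y'\subseteq\Gamma$ have $\delta+3$ points. For distinct $y,y'\in Y'$, statement \eqref{eq:two} gives $P_{Y'\setminus y}\cap P_{Y'\setminus y'}=P_{Y'\setminus\{y,y'\}}$. Thus $L_{Y'\setminus y}=\bigcap_{y'\in Y'}P_{Y'\setminus y'}$ for every $y\in Y'$. So $L_Y$ is unchanged when one point of $Y$ is replaced, and the claim follows.

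Call this space $L$. Since $x_1\in\Sigma$, the form $x_1$ vanishes on $L$. By symmetry every $x_i$ does, so $L=0$. This is a contradiction.
\end{proof}

The second constraint uses all the quadrics of $X$.

\begin{prop}\label{length}
Let $W=(I_X)_2$, and suppose that $\beta_{p,1}(X)>p\binom{e}{p+1}$ for some $p\ge2$. Then $\rho_1\le e-p$, and $\mu=(\rho_1-\delta,\rho_2,\dots)$ is a strict partition of $\eta$ with at most $\delta$ parts.
\end{prop}

\begin{proof}
The terms with $a\ge2$ in Theorem~\ref{key} add up to at most $p\binom e{p+1}$. So the first term is positive, that is, $\rho_1\le e-p$. By Proposition~\ref{degree}, $\mu$ is a strict partition of $\eta$ and $d=e+1+\delta<2e$. If $\delta=0$, then $X$ has minimal degree and $\eta=0$. Assume from now on that $\delta\ge1$ and, for a contradiction, that $\rho_{\delta+1}>0$. Then $\eta>0$, $\rho_2\ge\delta$ and $\rho_1\ge2\delta+1$.

\emph{Step 1: $X$ is a scroll over a curve.}
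We have
\[
\rho_2\binom{e-1}{p-1}=\rho_2\Bigl(1-\frac{p-1}{e}\Bigr)\binom e{p-1}\ge(\rho_2-p+1)\binom e{p-1}.
\]
So Theorem~\ref{key} and \eqref{eq:rec} give
\[
0<\beta_{p,1}(X)-p\binom{e}{p+1}\le(e-\rho_1-\rho_2)\binom e{p-1}.
\]
Hence $e\ge3\delta+2$ and $d\ge4\delta+3$. By Lemma~\ref{acm}, the geometric genus $g$ of a general curve section is at most $\delta-1$. Thus $d\ge4g+7$.

Let $n\ge2$. By Theorem~\ref{hart}, a general surface section of $X$ is covered by lines. As $d>2$, exactly one line passes through its general point. For a general $x\in X$, the lines of $X$ through $x$ therefore form a closed subset of the $\p^{n-1}$ of tangent directions that meets a general line in exactly one point. The divisorial part of this subset is a hyperplane. So $X$ contains exactly one $(n-1)$-plane through $x$, and these planes are parametrized by a curve.

Normalizing that curve, we obtain a smooth curve $C$, a bundle $E$ on $C$ of rank $n$ generated by $V\subseteq H^0(E)$, and a birational morphism $\p(E)\to X$. In particular $\deg E=d$. For $n=1$ the same holds with $C$ the normalization of $X$.

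\emph{Step 2: determinantal quadrics.}
Let $g'$ be the genus of $C$, and let $A$ be a general line bundle of degree $g'+1$. It is nonspecial, and its sections form a base point free pencil $\langle s_0,s_1\rangle$. As $E\otimes A$ is a quotient of $V\otimes A$, we have $h^1(E\otimes A)=0$, and so $h^0(E\otimes A)=d+2n$. Hence the kernel of
\[
V\oplus V\to H^0(E\otimes A),\qquad(v,v')\mapsto s_0v-s_1v',
\]
has dimension at least $2(n+e+1)-d-2n=e+1-\delta$.

Let $f=s_0/s_1$, viewed as a nonconstant rational function on $X$. We have found independent linear forms $v_{\delta+1},\dots,v_{e+1}$ and linear forms $v_i'$ with $v_i'=fv_i$ on $X$. The points $q_{\delta+1},\dots,q_{e+1}$ are general points of $X$. So the values $f(q_i)$ are distinct, and after a change of basis $v_i(q_j)=x_i(q_j)$ for $i,j>\delta$. The quadric $v_iv_j'-v_jv_i'$ lies in $W$, and its restriction to $\Pi$ is $(f(q_j)-f(q_i))x_ix_j$ modulo $x_1,\dots,x_\delta$. Therefore $T=T_\delta$, which contradicts $\rho_{\delta+1}>0$.
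\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{A}]
For $p=1$ the second term equals $\beta_{1,1}(X)$. Let $p\ge2$ and $\beta_{p,1}(X)>p\binom e{p+1}$. With $\mu$ as in Proposition~\ref{length}, Theorem~\ref{key} and Lemma~\ref{dom} give
\begin{equation}\label{eq:chain}
\beta_{p,1}(X)\le B_p(e,0,\rho)=B_p(e,\delta,\mu)\le B_p\bigl(e,\delta,\lambda(\eta,\delta)\bigr),
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{C}]
Denote the terms of the maximum by $G_0=0,G_1,\dots,G_e$. Let $X\subseteq Z$ be the given variety and $W=(I_Z)_2$. For $p=1$, Proposition~\ref{degree} gives $\dim W\le\min\{N,\binom{e+1}2-\delta\}=G_e$.

Let $p\ge2$. We may assume that some term in Theorem~\ref{key} is positive. Let $a$ be the index of the first one, and put $c=e+1-a$ and $\rho'=(\rho_a,\rho_{a+1},\dots)$. Then $\rho_1'\le c-p$, and the theorem reads $\beta_{p,1}(Z)\le B_p(c,0,\rho')$. Since $\rho_i\le e+1-i$ for $i<a$, we have $|\rho'|\ge\binom{c+1}2-N$. If $c<e$, Lemma~\ref{dom} gives $\beta_{p,1}(Z)\le G_c$. If $c=e$, then $(\rho_1-\delta,\rho_2,\dots)$ is strict by Proposition~\ref{degree}, and the same lemma gives $\beta_{p,1}(Z)\le G_e$.
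\end{proof}

\subsection{Characterization of the extremal cases}\label{sec:rigid}

\begin{thm}\label{rigid}
Let $W\subseteq(I_X)_2$ have $\rho_1\ge1$, and let $J$ be the ideal generated by $W$. Suppose that $\dim K_p(W)=B_p(e,0,\rho)$ for one $p$ with $2\le p\le e-\rho_1$. Then this equality holds for all $1\le p\le e+1-\rho_1$. Moreover, $S/J$ has depth at least $n+1$ and Hilbert series
\[
\frac{1+ez}{(1-z)^{n+1}}+\sum_{a\ge1}\frac{\rho_az^2}{(1-z)^{n+a}}.
\]
\end{thm}

\begin{proof}
Let $\ell\le\rho_1$ be the number of parts of $\rho$. By Theorem~\ref{key} and \eqref{eq:inj}, the hypothesis says that $K_p(W)\to K_p(\bar W)$ is bijective and that $\pi(F_{p-1})=R_{p-1}$.

\emph{Step 1: $\rank\phi_2=r_2$.}
It suffices to show, for $2\le i\le p-1$, that $\pi(F_i)=R_i$ implies $\pi(F_{i-1})=R_{i-1}$. Let $\Omega=\wedge\langle q_{\ell+1},\dots,q_{e+1}\rangle$. Then $F$ is a free $\Omega$-module and $\pi$ is $\Omega$-linear.

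Take $\xi\in R_{i-1}$, and for $j>\ell$ write $q_j\xi=\pi(f_j)$ with $f_j\in F_i$. By \eqref{eq:inj}, $\pi$ is injective on $F_{i+1}$, so $q_jf_{j'}+q_{j'}f_j=0$ for all $j,j'>\ell$. Hence $q_j\mapsto f_j$ defines a homomorphism from the maximal ideal of $\Omega$ to $F$. Free modules over an exterior algebra are injective, so there is $f\in F_{i-1}$ with $f_j=q_jf$ for all $j>\ell$.

The functional $\xi-\pi(f)$ on $K_i(Q)$ is now killed by $q_{\ell+1},\dots,q_{e+1}$. A basis element $\sigma(a,\alpha,j)$ of $K_i(Q)$ involves $i+1<e+1-\ell$ indices, so it misses some index $j'>\ell$. Up to sign, it is the contraction with $q_{j'}$ of $x_j\partial(x_{j'}\wedge x_a\wedge x_\alpha)\in K_{i+1}(Q)$. Thus $\xi-\pi(f)$ vanishes on it, and $\xi=\pi(f)$.

\emph{Step 2: the module $M=I_\Delta/\bar J$ has a linear resolution.}
The map $I_\Delta\to M$ induces $\phi_i$ on $\tor_{i-1}(-,k)_{i+1}$. Since $I_\Delta$ is linearly presented, $M=(\bar S\otimes T)/\cN$, where $T$ is in degree $2$ and $\cN$ is generated by the image of $\phi_2$.

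Choose an ordered basis of $T$ by successively extending bases of $T_1\subseteq T_2\subseteq\cdots$. Order the monomials of $\bar S\otimes T$ first by a monomial order with $x_1<\dots<x_{e+1}$, and then by this basis. Let $t$ be a basis vector in $T_a\setminus T_{a-1}$, and let $i>a$. There are $e-a\ge\rho_a$ indices $j>a$ with $j\ne i$. By Lemma~\ref{strict}, some combination of the relations
\[
\phi_2\bigl(\sigma(a,\{i\},j)\bigr)=x_i\otimes x_ax_j-x_a\otimes x_ix_j
\]
has leading term $x_i\otimes t$. Let $\cN'$ be the submodule generated by these leading terms. Then
\[
(\bar S\otimes T)/\cN'\cong\bigoplus_a k[x_1,\dots,x_a](-2)^{\rho_a}.
\]
This module is resolved by a sum of Koszul complexes, with Betti numbers $r_1,r_2,\dots$.

By Step 1, $\dim\cN_3=r_2=\dim\cN_3'$. As $3\le e+1-\rho_1$, statement \eqref{eq:inj} gives
\[
\dim\cN_4=(e+1)r_2-\dim\tor_2(M,k)_4\le(e+1)r_2-r_3=\dim\cN'_4.
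\]
So the initial module of $\cN$ agrees with $\cN'$ in degrees $3$ and $4$. The syzygies of $\cN'$ are generated in degree $4$, so by Buchberger's criterion the two modules are equal. It follows that $M$ has a linear resolution with Betti numbers $r_1,r_2,\dots$, positive depth, and Hilbert series $\sum_a\rho_az^2/(1-z)^a$.

\emph{Step 3: the resolution of $\bar S/\bar J$.}
By \eqref{eq:inj} and Step 2, the map $\tor_{i-1}(I_\Delta,k)\to\tor_{i-1}(M,k)$ is onto for $i\le e+1-\rho_1$. Hence $\dim K_i(\bar W)=B_i(e,0,\rho)$ for these $i$. The long exact sequence of $\tor$ also shows that the minimal resolution $\mathbf G$ of $\bar S/\bar J$ satisfies
\[
\mathbf G_i=K_i(\bar W)\otimes\bar S(-i-1)\qquad(1\le i\le e-\rho_1).
\]
From $0\to M\to\bar S/\bar J\to\bar S/I_\Delta\to0$ we see that $\bar S/\bar J$ has positive depth and codimension $e+1-\ell>p$. Its Hilbert series is that of $M$ plus $(1+ez)/(1-z)$.

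\emph{Step 4: lifting to $S$.}
The following use of $\ext$ also appears in \cite[Section 3]{HKLP}. Let $3\le i\le p$. A nonzero functional on $K_{i-1}(\bar W)$ that kills all contractions of $K_i(\bar W)$ would be a cocycle of $\mathbf G^\vee$ and, by minimality, not a coboundary. But $\ext^{i-1}(\bar S/\bar J,\bar S)=0$, as $i-1$ is less than the codimension. So $K_{i-1}(\bar W)$ is spanned by contractions of $K_i(\bar W)$.

Restriction commutes with contraction by $\bar V^\vee\subseteq V^\vee$. Descending from $i=p$, we find that $K_2(W)\to K_2(\bar W)$ is onto. Since $\mathbf G_2$ is linear, every syzygy among the generators of $\bar J$ lifts to $J$. In other words $\tor_1^S(S/J,\bar S)=0$, so the $n$ equations of $\Pi$ form a regular sequence on $S/J$. All assertions now follow from Step 3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Assume $(i)$. By \eqref{eq:rec} we have $p\le e-\delta-\lambda_1$. Equality holds throughout \eqref{eq:chain}, so $\mu=\lambda$ by Lemma~\ref{dom}. Thus $\rho=(\delta+\lambda_1,\lambda_2,\dots)$, and Theorem~\ref{rigid} gives $(ii)$ and $(iii)$.

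Each of $(ii)$ and $(iii)$ implies $\beta_{2,1}(X)=B_2(e,\delta,\lambda)$. For $(iii)$, multiply the Hilbert series by $(1-z)^{n+e+1}$ and take the coefficient of $z^3$. Finally,
\[
B_2(e,\delta,\lambda)\ge2\binom{e+1}3-e(e-2)>2\binom e3,
\]
so $(i)$ holds with $p=2$.
\end{proof}

\section{Geometric constructions of extremal varieties}

\subsection{Syzygies of rational scrolls}
Let $E$ be a vector bundle on $\p^1$ generated by $V\subseteq H^0(E)$. Suppose that $V$ maps $\p(E)$ birationally onto a variety $X$ of codimension $e$ and degree $\deg E=e+1+\delta$. Let $h\ge0$ satisfy
\[
u:=e+1-h\ge\delta+1,
\]
and let $\cL\cong\cO(u-1)$ be a subsheaf of $E$ with $U:=H^0(\cL)\subseteq V$. Put
\[
W'=\ker\bigl(\sym^2(V/U)\to H^0(\sym^2(E/\cL))\bigr).
\]

\begin{lem}\label{constr}
Let a subspace $W''\subseteq W'$ and a partition $\lambda$ be of one of the following forms, where $0\le r\le h$.
\begin{enumerate}
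\item[$(\alpha)$] $W''$ is spanned by the $2\times 2$ minors of a $2\times r$ matrix of independent linear forms, and $\lambda=(h,h-1,\dots,r)$.
\item[$(\beta)$] $W''=y_0\langle y_1,\dots,y_r\rangle$ for independent linear forms $y_i$, and $\lambda$ is obtained from $(h,h-1,\dots,1)$ by subtracting $1$ from each of the last $r$ parts.
\end{enumerate}
Let $I=I_X\cap(U,W'')$. Then $\dim K_p(I_2)\ge B_p(e,\delta,\lambda)$ for all $p\ge 1$, with equality for $p=1$. If $W''=W'$, then $I_2=(I_X)_2$.
\end{lem}

\begin{proof}
Use the notation of Theorem~\ref{wey}. The bundle $\cM$ has rank $e+1$, degree $-(e+1+\delta)$ and no sections. So its summands have degree at least $-\delta-1$, and $H^1(\cM\otimes\cL)=0$. Thus $\cJ$ is generated by $U$, and it is the ideal $US_X$. Also $\cJ_2$ is the kernel of $H^0(\sym^2E)\to H^0(\sym^2(E/\cL))$. Hence $W'$ is the image of $(I_X)_2$ in $\sym^2(V/U)$. This proves the last assertion and gives an exact sequence
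\[
0\to\cJ\to S/I\to S/(U,W'')\to0.
\]
Its long exact sequence of $\tor$ in degree $p+1$ reads
\begin{multline*}
0\to\wedge^{p+1}U\to H^0(\wedge^p\cM\otimes\cL)\to K_p(I_2)\\
\to\bigoplus_{i\ge1}K_i(W'')\otimes\wedge^{p-i}U\to H^1(\wedge^p\cM\otimes\cL).
\end{multline*}

By the Eagon--Northcott and Koszul complexes, $\dim K_i(W'')$ equals $i\binom r{i+1}$ in case $(\alpha)$ and $\binom ri$ in case $(\beta)$. In both cases this is $\sum_{a=1}^h(h+1-a-\lambda_a)\binom{h-a}{i-1}$. So the direct sum above has dimension
\[
\sum_{a=1}^h(h+1-a-\lambda_a)\binom{e+1-a}{p-1}.
\]
By Riemann--Roch,
\begin{align*}
\chi(\wedge^p\cM\otimes\cL)-\binom u{p+1}
&=(u-p)\binom{e+1}p-\binom u{p+1}-\delta\binom e{p-1}\\
&=B_p\bigl(e,\delta,(h,h-1,\dots,1)\bigr),
\end{align*}
where the second equality follows from \eqref{eq:rec} by induction on $h$. The sum of the last two displays is $B_p(e,\delta,\lambda)$, which proves the inequality. It is an equality for $p=1$ because $H^1(\cM\otimes\cL)=0$.
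\end{proof}

\subsection{Extremal varieties}
By a \emph{pencil of degree $d_i$} we mean a two-dimensional base point free subspace $V_i\subseteq H^0(\cO_{\p^1}(d_i))$. Multiplication is injective on $\sym^2V_i$. For two pencils, a nonzero element in the kernel of $V_i\otimes V_{i'}\to H^0(\cO(d_i+d_{i'}))$ is a relation $fg'=gf'$ between bases $f,g$ of $V_i$ and $f',g'$ of $V_{i'}$. Both pairs are coprime. So the kernel is zero if the pencils are distinct, and it is spanned by one $2\times2$ minor if they are equal.

\begin{proof}[Proof of the sharpness in Theorem~\ref{A}]
We take $E=\bigoplus_{i\ge0}\cO(d_i)$ and $V=\bigoplus_{i\ge0}V_i$, where $V_i$ is a pencil of degree $d_i$ for $i\ge1$. The sheaf $\cL$ will lie in $\cO(d_0)$. We will always have $h\le\eta$, so that $u=e+1-h\ge\delta+1\ge2$. Then $U$ contains two sections whose ratio is a coordinate $\tau$ on $\p^1$, and therefore $\p(E)\to X$ is birational.

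\emph{First construction.}
Let $0\le r\le h$ with $h+1-r\le\delta$. Take $\cL=\cO(d_0)=\cO(u-1)$ and $V_0=U$. Take $r$ pencils of degree $1$, and $h+1-r$ distinct pencils of degree at least $2$, with $\sum_{i\ge1}(d_i-1)=\delta$. Then $X$ has codimension $u+h-1=e$ and degree $e+1+\delta$. The space $W'$ is spanned by the minors of the $2\times r$ matrix formed by the pencils of degree $1$. By Lemma~\ref{constr}$(\alpha)$, for $\lambda=(h,\dots,r)$ the variety $X$ has invariants $(e,\delta,|\lambda|)$, and $\beta_{p,1}(X)\ge B_p(e,\delta,\lambda)$.

For $h=r=\eta$, the variety $X$ lies on the rational normal scroll $S(0,0,1,\dots,1,u-1)$ of degree $r+u-1=e$. So $\beta_{p,1}(X)\ge p\binom e{p+1}$, and the first term of the maximum is reached. If $\eta=0$, the same variety reaches the second term. If $\eta\ge1$ and $j=0$ in \eqref{eq:lambda} with $t=\delta$, the second term is reached for $h=b+s$ and $r=b+1$.

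\emph{Second construction.}
Let $j>0$. Then \eqref{eq:range} forces $s<\delta$, and hence $b=0$. Put $h=s+1$ and $r=s+1-j\le s$, so that $\lambda(\eta,\delta)$ is the partition in Lemma~\ref{constr}$(\beta)$. Take
\[
V_0=\langle1+\tau^{u+1},\tau,\tau^2,\dots,\tau^u\rangle\subseteq H^0(\cO(u+1)),
\]
and let $\cL\subseteq\cO(u+1)$ be the subsheaf of sections vanishing at $0$ and $\infty$. Take one pencil of degree $1$, and $s$ distinct pencils of degree at least $2$, with $\sum_{i\ge1}(d_i-1)=\delta-1$. Choose them so that exactly $r$ contain a section vanishing at both $0$ and $\infty$, and call these sections $y_1,\dots,y_r$. Again $X$ has codimension $e$ and degree $e+1+\delta$.

Now $E/\cL=\cO_{\{0,\infty\}}\oplus\bigoplus_{i\ge1}\cO(d_i)$, and the class $y_0$ of $1+\tau^{u+1}$ generates the first summand. The pencils are distinct, so $W'=y_0\langle y_1,\dots,y_r\rangle$. By Lemma~\ref{constr}$(\beta)$, the variety $X$ has invariants $(e,\delta,\eta)$ and reaches the second term.
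\end{proof}

\begin{exmp}
Let $f$ and $g$ be general rational functions of degree $2$ in $\tau$, and let $X\subseteq\p^{10}$ be the closure of the set of points
\[
[\,v:v\tau:v\tau^2:v\tau^3:v\tau^4:w:w\tau:x:xf(\tau):y:yg(\tau)\,].
\]
This fourfold has $e=6$, $d=9$ and $(\delta,\eta)=(2,3)$. It lies on $16=\binom72-5$ quadrics, which have $41$ linear syzygies. The inequality \eqref{eq:naive} with $m=5$ would allow only $40$.
\end{exmp}

\begin{rem}\label{rem:range}
The condition $e\ge\delta+\eta$ says that $\beta_{1,1}(X)\ge\binom e2$. For $d\le2e+1$ we have $\eta\le n\delta$. Indeed, every general linear section $X'$ of positive dimension has $h^1(\mathcal I_{X'}(1))\le\delta$, so each of the $n$ hyperplane sections leading to $\Gamma$ adds at most $\delta$ quadrics. In this range, therefore, \eqref{eq:range} can fail only if $2\le\delta\le2n-2$. It excludes no pair $(\delta,\eta)$ that occurs for a curve, and only finitely many of the pairs that occur in a given dimension. The dimension of the extremal variety is not prescribed in Theorem~\ref{A}.
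\end{rem}

\subsection{Extremal algebraic sets}

\begin{proof}[Proof of the sharpness in Theorem~\ref{C}]
Let $c$ be the smallest index for which $G_c$ is maximal. If $c=0$, take $Z=\p^{e+1}$. Otherwise let $\lambda$ be the partition in $G_c$ and $h=\lambda_1$. By \eqref{eq:lambda}, $\lambda$ has the form in Lemma~\ref{constr}$(\beta)$ for some $r$.

We claim that $\delta_c+h\le c$. For $c<e$ this holds because $|\lambda|\le\binom{c+1}2$. Suppose that $c=e$ and $\delta+h>e$. Adding $\delta+h-e$ to the first entry of $(\lambda_2,\lambda_3,\dots)$ gives a strict partition $\mu$ of $\binom e2-N$. By \eqref{eq:rec} and Lemma~\ref{dom} we get $G_e\le B_p(e-1,0,\mu)\le G_{e-1}$, contrary to the choice of $c$.

Choose disjoint sets $D_0,\dots,D_h\subseteq k$ with $|D_0|=\delta_c+1$ and $|D_i|=1$ for $i\ge1$. Let $E=\cO(c+1+\delta_c)$, and let $V\subseteq H^0(E)$ be the space of polynomials that are constant on $D_0$. It maps $\p^1$ birationally onto a curve $C\subseteq\p^{c+1}$ of degree $c+1+\delta_c$. Let $\cL\cong\cO(c-h)$ be the subsheaf of sections vanishing on all the $D_i$. The indicator functions $y_0,\dots,y_h$ of the $D_i$ form a basis of $V/U$, and $y_0y_i\in W'$ for $i\ge1$.

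Let $Z$ be defined by $I_C\cap(U,y_0y_1,\dots,y_0y_r)$. It is the union of $C$ and at most two linear spaces. By Lemma~\ref{constr}$(\beta)$, we have $\beta_{1,1}(Z)\le N$ and $\beta_{p,1}(Z)\ge G_c$. This finishes the proof if $c=e$. If $c<e$, replace $Z$ by the cone over it in $\p^{e+1}$, which has the same Betti numbers. The cone over $C$ has dimension at least $2$, so general hypersurfaces of large degree cut out on it a nondegenerate curve of degree at least $e+1+\delta$.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{D}]
By \eqref{eq:rec}, the right-hand side of \eqref{eq:naive} is at least $p\binom e{p+1}$ for $p\le e+1-m$, and it is larger for $p\le e-m$.

(1) Here $\delta=m-1\ge1$, and $\eta\ge1$ by Lemma~\ref{acm}. Theorem~\ref{A} gives \eqref{eq:naive}, and its case $\eta=1$ gives the sharpness.

Suppose that equality holds for one $p$ with $2\le p\le e-m$. Then Theorem~\ref{A} forces $\eta=1$. By Theorem~\ref{B}, equality holds for all $p\le e+1-m$, and the quadrics of $X$ define an ACM scheme of dimension $n$ and degree $d+1$. This scheme is unmixed and contains $X$, so it is $X\cup\Lambda$ for an $n$-plane $\Lambda$.

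Conversely, let $Z=X\cup\Lambda$ be ACM. Its $h$-vector $(1,e,h_2,\dots)$ has sum $e+1+m$, and
\[
\binom{e+1}2-h_2=\beta_{1,1}(Z)\le\beta_{1,1}(X)\le\binom{e+1}2-m.
\]
So the $h$-vector is $(1,e,m)$, and $X$ and $Z$ lie on the same quadrics. The Hilbert series of $Z$ gives
\[
\beta_{p,1}(Z)-\beta_{p-1,2}(Z)=p\binom{e+1}{p+1}-m\binom e{p-1}.
\]
Hence \eqref{eq:naive} is an equality for all $p\le e+1-m$.

(2) Let $\lambda=\lambda(\eta,\delta)$. If $\lambda$ has at most one part, then $\delta+\lambda_1=\delta+\eta\ge m$. Otherwise $\delta\ge2$ and $\lambda_1\ge2$, so again $\delta+\lambda_1\ge m$. Theorem~\ref{A} now gives \eqref{eq:naive}. For $m\ge5$ and $e>m$, take $(\delta,\eta)=(m-3,3)$, so that $\lambda=(2,1)$. Theorem~\ref{A} provides a variety with $\beta_{1,1}=\binom{e+1}2-m$ and $\beta_{2,1}=2\binom{e+1}3-me+1$.

(3) We use two results of Castelnuovo theory (see \cite{Park} and \cite[Section 1]{HKL}). If $d\ge2e+3$, then $\beta_{1,1}(X)=\binom e2$ only if $X$ lies on an $(n+1)$-fold of minimal degree. If $d\ge2e+5$, then $\beta_{1,1}(X)=\binom e2-1$ only if $X$ lies on a del Pezzo $(n+1)$-fold.

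Take $W=(I_X)_2$. Proposition~\ref{degree} gives $\rho_1=e$, and the two results give $\rho_2+\rho_3+\dots\ge m$. As $m\le2$ and $\rho$ is strict, $\rho_2\ge m$. For $p\le e-m$, Theorem~\ref{key} yields
\[
\beta_{p,1}(X)\le(e-p-m)\binom{e-1}{p-1}+p\binom{e-1}{p+1}=p\binom e{p+1}-m\binom{e-1}{p-1}.\qedhere
\]
\end{proof}

\end{document}
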